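\documentclass{amsart}

\usepackage{amssymb,stmaryrd}

\title{Rank and Hyperimmunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\claim}[1]{\par\medskip\noindent{\em Claim #1.}}
\newcommand{\claimproof}{\par\smallskip\noindent{\em Proof.}\ }
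\newcommand{\claimqed}{\hfill\quad$\triangle$\par\medskip}

\begin{document}

\begin{abstract}
We determine which sets of ordinals occur as the set of Cantor-Bendixson ranks of the members of a Turing degree. If this set has least element $\alpha$, then it is $\{\alpha\}$ when the degree is hyperimmune-free, and it consists of all computable ordinals from $\alpha$ on when the degree is hyperimmune. This extends a theorem of Downey, Wu, and Yang from the $\Delta^0_2$ degrees to all degrees, and it remains true for the ranks of members of thin $\Pi^0_1$ classes. We also prove Arslanov's completeness criterion for members of thin classes. In particular, no Turing incomplete random degree contains such a member.
\end{abstract}

\maketitle

\section{Introduction}

A sequence is \emph{ranked} if it belongs to a countable $\Pi^0_1$ class, and its \emph{rank} is the least Cantor-Bendixson rank that it has in such a class. Rank is an invariant of truth-table degrees but not of Turing degrees. What a Turing degree $\mathbf{a}$ determines is a set of computable ordinals,
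\[
\Sp(\mathbf{a})=\{\rk(X)\colon X\in\mathbf{a}\text{ is ranked}\},
\]
which we call its \emph{rank spectrum}. Much of the literature on ranked sequences can be read as the study of particular spectra.

Cenzer, Clote, Smith, Soare, and Wainer~\cite{CCSSW} showed that the rank of a sequence bounds its degree, and that the bounds are attained by iterated jumps of~$\emptyset$. Cenzer and Smith~\cite{CS} found $\Delta^0_2$ sequences of every computable rank, and a sequence of rank~$1$ in every nonzero $\Delta^0_2$ degree. The spectrum was then shown to be the whole interval $[1,\ck)$ for the nonzero c.e.\ degrees by Cholak and Downey~\cite{CD}, and for the nonzero $\Delta^0_2$ degrees by Downey, Wu, and Yang~\cite{DWY}. At the other extreme, Downey~\cite{Dow} built a degree all of whose members have rank~$1$.

H\"olzl and Porter~\cite{HP} refined the theorem of Downey, Wu, and Yang for the $\Delta^0_2$ degrees that contain a Martin-L\"of random sequence. They realize each rank by a sequence that is random for a computable measure with \emph{rank-faithful} support, meaning that each ranked member has its true rank inside the support. The standard examples of rank-faithful classes are the \emph{thin} classes, those whose $\Pi^0_1$ subclasses are all relatively clopen~\cite{CDJS}. Two general problems lie behind this work:
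\begin{itemize}
\item[--] What can the rank spectrum of an arbitrary Turing degree be?
\item[--] When can the ranks in a degree, and in a random degree in particular, be realized in thin classes?
\end{itemize}

We solve the first problem completely. A spectrum never has a gap, and it is determined by its least element together with one classical property of the degree.

\begin{theorem}\label{thm-main}
Let $\mathbf{a}$ be a Turing degree that contains a ranked sequence, and let $\alpha=\min\Sp(\mathbf{a})$.
\begin{itemize}
\item[(i)] If $\mathbf{a}$ is hyperimmune-free, then $\Sp(\mathbf{a})=\{\alpha\}$.
\item[(ii)] If $\mathbf{a}$ is hyperimmune, then $\Sp(\mathbf{a})=[\alpha,\ck)$.
\end{itemize}
Both cases occur for every computable ordinal $\alpha>0$.
\end{theorem}

The substance of the theorem is (ii). Part (i) is well known, and the last sentence rests on known methods. No approximation of the members of $\mathbf{a}$ is assumed, so (ii) applies throughout the hyperarithmetical hierarchy. For example, every degree between $\mathbf{0}^{(2n+1)}$ and $\mathbf{0}^{(2n+2)}$ has spectrum exactly $[n+1,\ck)$. The proof also shows that rank-faithful classes are available for all nonzero ranks in all nonzero $\Delta^0_2$ degrees, random or not (Corollary~\ref{cor-examples}).

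Turning to the second problem, we show that ranks can be raised in the same way within thin classes.

\begin{theorem}\label{thm-thin}
Suppose that a hyperimmune degree $\mathbf{a}$ contains a sequence of rank $\alpha$ that lies in a thin class. Then for each computable $\gamma\geq\alpha$ it contains a sequence of rank $\gamma$ that lies in a countable thin class.
\end{theorem}

However, randomness is an obstacle to entering a thin class at all. The next result is an analogue of Arslanov's criterion~\cite{Ars} for c.e.\ sets.

\begin{theorem}\label{thm-dnc}
Let $X$ be a member of a thin $\Pi^0_1$ class.
\begin{itemize}
\item[(i)] If $X$ computes a diagonally noncomputable function, then $X\geq_{\mathrm{T}}\emptyset'$.
\item[(ii)] $X$ computes no function that is diagonally noncomputable relative to~$\emptyset'$.
\end{itemize}
\end{theorem}

Cenzer, Downey, Jockusch, and Shore~\cite{CDJS} showed that $\mathbf{0}'$ contains a member of a thin class, while the degrees above $\mathbf{0}''$ and certain c.e.\ degrees contain none; see \cite{Sol,DWY18} for further restrictions. Stephan, Wu, and Yuan~\cite{SWY} proved that $2$-generic degrees contain none. Theorem~\ref{thm-dnc} adds all random degrees and all PA degrees that are not above $\mathbf{0}'$, and so almost every degree. For the degrees considered by H\"olzl and Porter we obtain a dichotomy: $\mathbf{0}'$ contains members of thin classes of every nonzero computable rank, and every other $\Delta^0_2$ random degree misses all thin classes.

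Section~\ref{sec-background} collects the facts that we need. In Section~\ref{sec-special} we give the main construction and use it to raise a rank by one. Theorems~\ref{thm-main} and~\ref{thm-thin} are proved in Section~\ref{sec-proof}, and Theorem~\ref{thm-dnc} in Section~\ref{sec-random}.

\section{Background}\label{sec-background}

\subsection{Notation}

We write $\varepsilon$ for the empty string, $\preceq$ and $\prec$ for the prefix relations, and $\cyl{\sigma}$ for the set of sequences extending $\sigma$. The \emph{least} string with a property is least by length and then lexicographically. For a Turing functional $\Psi$ and a string~$\tau$, the notation $\Psi^\tau(n){\downarrow}$ means convergence within $|\tau|$ steps. A function $f$ is \emph{diagonally noncomputable} (DNC) if $f(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined.

\subsection{Hyperimmune degrees}

A degree is \emph{hyperimmune} if it computes a function with no computable upper bound, and \emph{hyperimmune-free} otherwise. All nonzero $\Delta^0_2$ degrees are hyperimmune, and hence so are all degrees above $\mathbf{0}'$. Any two sequences in a hyperimmune-free degree are truth-table equivalent. See Downey and Hirschfeldt~\cite{DH} for these facts.

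\subsection{Cantor-Bendixson rank}

For a compact set $\C$, let $D(\C)$ be the set of its nonisolated points, and let $D^\beta(\C)$ be the $\beta$-th iterate, with intersections at limit stages. The \emph{height} $\hgt(\C)$ is the least $\beta$ with $D^\beta(\C)=\emptyset$; it exists exactly when $\C$ is countable. We put $\rk_\C(X)=\beta$ if $X\in D^\beta(\C)\setminus D^{\beta+1}(\C)$. Thus $\rk(X)$ is the least value of $\rk_\P(X)$ over $\Pi^0_1$ classes $\P\subseteq\cs$. It is a computable ordinal, and it is $0$ if and only if $X$ is computable~\cite{Cen}. Each $D^\beta$ is monotone under inclusion and commutes with intersection with a relatively clopen set.

\begin{lemma}[see Cenzer~\cite{Cen}]\label{lem-tt}
If $X$ is ranked and $Y\equiv_{\mathrm{tt}}X$, then $Y$ is ranked and $\rk(Y)=\rk(X)$.
\end{lemma}

\begin{theorem}[Cenzer et al.~\cite{CCSSW}]\label{thm-ccssw}
Let $\lambda$ be $0$ or a computable limit ordinal, and let $n\in\omega$. Every sequence of rank at most $\lambda+n$ is computable from $\emptyset^{(\lambda+2n)}$, and some sequence of rank $\lambda+n$ has degree $\mathbf{0}^{(\lambda+2n)}$.
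\end{theorem}

Our upper bounds on ranks come from the following observation.

\begin{lemma}\label{lem-bound}
Let $G$ map a compact set $\C$ to the ordinals. Suppose that each $z\in\C$ has a neighborhood in which $G(z')<G(z)$ for all $z'\neq z$. Then $\rk_\C(z)\leq G(z)$ for all $z\in\C$.
\end{lemma}

\begin{proof}
A limit point of $\{z\colon G(z)\geq\beta\}$ has value greater than $\beta$. By induction, $G\geq\beta$ on $D^\beta(\C)$.
\end{proof}

\subsection{Thin classes}

A member $X$ of a $\Pi^0_1$ class $\P$ is \emph{generic in} $\P$ if every $\Pi^0_1$ class containing $X$ includes $\P\cap\cyl{\sigma}$ for some $\sigma\prec X$. For $\P=\cs$ this is $1$-genericity. A class $\P$ is thin if and only if all of its members are generic in it. We count finite $\Pi^0_1$ classes as thin, so that $\Pi^0_1$ subclasses of thin classes are thin.

\begin{lemma}\label{lem-top}
If $\rk(X)=\alpha$, then there is a $\Pi^0_1$ class $\P$ with $D^\alpha(\P)=\{X\}$. If in addition $X$ lies in a thin class $\P_0$, then $\rk_{\P_0}(X)=\alpha$ and $\P$ can be chosen thin.
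\end{lemma}

\begin{proof}
Take a $\Pi^0_1$ class $\R$ with $\rk_\R(X)=\alpha$, and let $\P=\R\cap\cyl{\sigma}$ for a long enough $\sigma\prec X$. For the second statement, first replace $\R$ by $\R\cap\P_0$. This class is thin and relatively clopen in $\P_0$, and $X$ still has rank $\alpha$ in it by minimality.
\end{proof}

\subsection{Computable ordinals}

In effective constructions, ordinals are given by notations in Kleene's $\mathcal{O}$; see Ash and Knight~\cite{AK}. From a notation for $\kappa$ we can list notations for all ordinals up to $\kappa$. If $\kappa>0$, we can also compute a sequence $(\kappa_n)_{n\in\omega}$ that is constantly equal to the predecessor of $\kappa$ if there is one, and increases to $\kappa$ otherwise.

\section{A special case of Theorem~\ref{thm-main}}\label{sec-special}

Given $X$ of rank $\alpha$ and of hyperimmune degree, and given $\gamma>\alpha$, we want $Z\equiv_{\mathrm{T}}X$ of rank exactly $\gamma$. We first set up a construction that serves for all $\gamma$, and then treat $\gamma=\alpha+1$.

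\subsection{Grafting}

It is easy to raise the rank of $X$ in one class $\P$, by attaching a class $\J_\sigma$ at each node $\sigma$. The difficulty is that another $\Pi^0_1$ class may discard what was attached. We will recode $\P$ so that this becomes impossible, while keeping only finitely many copies of each $\J_\sigma$.

Call a map $g$ from $\P$ to the ordinals a \emph{majorant} for $\P$ and $(\J_\sigma)_{\sigma\in\str}$ if each $Y\in\P$ has a prefix $\sigma$ such that
\begin{itemize}
\item[--] $g(Y')<g(Y)$ for all $Y'\in\P\cap\cyl{\sigma}$ other than $Y$, and
\item[--] $\hgt(\J_\tau)\leq g(Y)$ for all $\tau\succeq\sigma$.
\end{itemize}

\begin{theorem}\label{thm-graft}
Let $\P$ be a countable $\Pi^0_1$ class, let $X\in\P$ have hyperimmune degree, and let $(\J_\sigma)_{\sigma\in\str}$ be uniformly $\Pi^0_1$ countable classes. Then there are a countable $\Pi^0_1$ class $\Q$ and a sequence $Z\in\Q$ with $Z\equiv_{\mathrm{T}}X$ such that
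\begin{itemize}
\item[(i)] if $\hgt(\J_\sigma)>\beta$ for all sufficiently long $\sigma\prec X$, then $\rk(Z)>\beta$;
\item[(ii)] if $g$ is a majorant, then $\rk_\Q(Z)\leq g(X)$;
\item[(iii)] if $\P$ and all $\J_\sigma$ are thin, then $\Q$ is thin; and
\item[(iv)] if $D(\P)=\{X\}$, then each nonisolated point of $\Q$ other than $Z$ has a clopen neighborhood in $\Q$ that is computably homeomorphic to some $\J_\sigma$.
\end{itemize}
\end{theorem}

The recoding resembles the tally functionals of Bienvenu and Porter~\cite{BP} and of H\"olzl and Porter~\cite{HP}: the image of $Y\in\P$ follows a computable path while it waits for a computation with oracle $Y$ to converge. Copies of the $\J_\sigma$ are attached to these waiting paths. When a $\Pi^0_1$ class discards part of a copy, we reroute the waiting path through the discarded part. Hyperimmunity ensures that a class which does this too often loses $Z$, much as in Kurtz's construction of weakly $1$-generic sets~\cite{Kur}. Conflicts between classes are settled by the usual method of $e$-states.

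\begin{proof}
We build a tree $S\subseteq\omega^{<\omega}$ whose levels $S_s$ are finite and can be listed effectively, and we let $\Q$ be its set of paths. The coding $z\mapsto1^{z(0)}01^{z(1)}0\cdots$ is a computable homeomorphism of $\Q$ with a $\Pi^0_1$ subclass of $\cs$, and we identify the two. Fix computable trees $T$ and $T_\sigma$ for $\P$ and $\J_\sigma$, uniformly and all containing $\varepsilon$.

\medskip

\noindent{\em Sites.} Fix $\Psi$ such that $\Psi^X$ is total and has no computable upper bound. We define \emph{sites} by recursion on length. The string $\varepsilon$ is a site. A nonempty $\tau\in T$ is a site if $\Psi^\tau(k){\downarrow}<|\tau|$, where $k$ is the number of sites that are proper prefixes of $\tau$. Let $\pi(\tau)$ be the longest site that is a prefix of $\tau$.

A site $p$ is \emph{open} at stage $s$ if $p=\pi(\tau)$ for some $\tau\in T$ of length $s$. These stages form an interval beginning at $|p|$, and we call $p$ \emph{permanent} if the interval is infinite. Say that $Y\in\P$ \emph{stops at} $p$ if $p$ is the last site along $Y$. By K\"onig's lemma, $p$ is permanent if and only if some $Y\in\P$ stops at $p$.

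\claim{1} $X$ does not stop, but every $\Pi^0_1$ subclass of $\P$ that contains $X$ has a member that stops.

\claimproof As $\Psi^X$ is total, there are infinitely many sites along $X$. For $k\geq1$, the $(k+1)$-st of them is longer than $\Psi^X(k)$. Suppose that no member of the subclass stops. By compactness, given $k$ we can find an $n$ such that every string of length $n$ on a computable tree for the subclass has at least $k+1$ sites as prefixes. Then $n>\Psi^X(k)$, contrary to the choice of $\Psi$.\claimqed

\noindent{\em States.} Let $(W_j)_{j\in\omega}$ list the c.e.\ subsets of $\omega^{<\omega}$, and let $\U_j$ be the open set generated by $W_j$. Every $\Pi^0_1$ subclass of $\Q$ has the form $\Q\setminus\U_j$. For $z\in\omega^\omega$, let $\st_k(z)\in2^k$ have a $1$ in position $j$ if and only if $z\in\U_j$. For $u\in\omega^{<\omega}$, let $\st_k(u)\in2^k$ have a $1$ in position $j$ if and only if a prefix of $u$ enters $W_j$ within $|u|$ steps. We compare states lexicographically. Then $\st_k(z\uh s)$ is nondecreasing in $s$ and eventually equals $\st_k(z)$. Also, an inequality $\leq$ between $k$-states implies the same inequality between $k'$-states for $k'\leq k$.

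\medskip

\noindent{\em Construction.} Each node of $S_s$ will \emph{belong to} one site that is open at stage $s$. The nodes belonging to $p$ are its \emph{marker} $m_s(p)$ and the nodes of the \emph{grafts} that $p$ currently carries. We write $b(p)$ for the first marker $m_{|p|}(p)$ of $p$.

A \emph{request} is a pair $(q,\xi)$, where $q$ is a site and $\xi$ is a binary string with $|\xi|\leq|q|$. Its \emph{host} at stage $s$ is the least site $p\succeq q$ that is open at stage $s$ and satisfies $\st_{|\xi|}(m_s(p))=\xi$, if there is one. Each graft serves one request $(q,\xi)$. It is planted at some stage $t$ with a root $r\in S_t$. Until it is \emph{cut}, its nodes at stage $s$ are the strings $r\tau$ with $\tau\in T_q$ and $|\tau|=s-t$.

Let $S_0=\{\varepsilon\}$ and $m_0(\varepsilon)=\varepsilon$. At stage $s+1$, do the following for each site $p$ that is open at stage $s$. A \emph{new child} of $u$ means $u^\frown i$ for the least unused $i$.
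\begin{itemize}
\item[(a)] For each site $p'$ of length $s+1$ with $\pi(p'\uh s)=p$, let $m_{s+1}(p')$ be a new child of $m_s(p)$.
\item[(b)] If $p$ is not open at stage $s+1$, cut all its grafts.
\item[(c)] If $p$ is still open and some node $u\in S_s$ of one of its grafts satisfies $\st_{|p|}(u)>\st_{|p|}(m_s(p))$, let $m_{s+1}(p)=u^\frown0$ for the least such $u$, and cut all grafts of $p$. We say that $p$ \emph{jumps}.
\item[(d)] If $p$ is still open and does not jump, let $m_{s+1}(p)$ be a new child of $m_s(p)$. Cut those grafts of $p$ whose requests are not hosted by $p$ at stage $s$, and extend the others by one level. For each request hosted by $p$ at stage $s$ that has no graft at $p$, plant one whose root is a new child of $m_s(p)$.
\end{itemize}
Only finitely many requests can ever be hosted by a given site, so $S_{s+1}$ is finite. This ends the construction.

\medskip

Call a graft \emph{final} if it is never cut. A request has at most one graft at any time, and hence at most one final graft. If a final graft for $(q,\xi)$ has root $r$, then no marker extends $r$, and $\Q\cap\cyl{r}=\{rV\colon V\in\J_q\}$. We identify the graft with this relatively clopen set.

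\claim{2} If $p$ is permanent, then there is $w_p\in\Q$ with $m_s(p)\prec w_p$ for almost all $s$. Only finitely many grafts are planted at $p$, and every point $z$ of a final graft of $p$ satisfies
\begin{equation}\label{eq-state}
\st_k(z)\leq\st_k(w_p)\quad\text{for all }k\leq|p|.
\end{equation}
Moreover, if $(q,\xi)$ is a request and some permanent $p\succeq q$ has $\st_{|\xi|}(w_p)=\xi$, then the least such $p$ carries a final graft for $(q,\xi)$.

\claimproof The state $\st_{|p|}(m_s(p))$ never decreases, and it increases at each jump. So $p$ jumps finitely often, and its later markers converge to a path $w_p$. If \eqref{eq-state} failed, then $p$ would jump at all large stages.

For any site $p$ and any $\xi$, the truth value of ``$p$ is open at stage $s$ and $\st_{|\xi|}(m_s(p))=\xi$'' is therefore eventually constant. Since only finitely many sites precede $p$, so is the truth value of ``$p$ hosts $(q,\xi)$ at stage $s$''. The remaining assertions follow from (d).\claimqed

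Every node belonging to $p$ extends $b(p)$. Along a branch of $S$, the site to which the nodes belong changes only through (a), from a site to an immediately following site. In particular $b(p)\preceq b(p')$ whenever $p\preceq p'$. We can thus define $F\colon\P\to\Q$ by
\[
F(Y)=\begin{cases}
w_p&\text{if $Y$ stops at $p$,}\\
\bigcup\{b(p)\colon p\prec Y\text{ is a site}\}&\text{if $Y$ does not stop.}
\end{cases}
\]
Let $Z=F(X)$.

\claim{3} The map $F$ is continuous, and $\Q$ is the disjoint union of $F(\P)$ and the final grafts. In particular, $\Q$ is countable. Furthermore, $F^{-1}(Z)=\{X\}$ and $Z\equiv_{\mathrm{T}}X$.

\claimproof If $p\prec Y'$ is a site, then $b(p)\prec F(Y')$. This gives continuity at the points that do not stop. Suppose that $Y$ stops at $p$, and let $s\geq|p|$ be beyond the last jump of $p$. Any $Y'\in\P$ extending $Y\uh s$ either stops at $p$, or has a next site whose first marker is a child of $m_t(p)$ for some $t\geq s$. In both cases $F(Y')$ extends $m_s(p)=F(Y)\uh s$.

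Let $z\in\Q$. The sites to which its prefixes belong form a chain. If the chain is infinite, its union is some $Y\in\P$, and $z=F(Y)$. If it has a last element $p$, then $p$ is permanent. By Claim~2, from some stage on $p$ does not jump and all its grafts are final. So $z=w_p$ or $z$ lies in a final graft. The union is disjoint because each point of $F(\P)$ extends infinitely many markers.

Finally, $b(p)\prec F(Y)$ holds if and only if $p\prec Y$. As the set of sites and the map $b$ are computable and $X$ does not stop, the last assertions follow.\claimqed

The map $F$ need not be computable, but it has the following property.

\claim{4} For all $Y\in\P$ and $k\in\omega$ there is a $\Pi^0_1$ class $\P'$ with $Y\in\P'\subseteq\P$ on which $\st_k\circ F$ is constant.

\claimproof For $Y'\in\P$ let $\xi_s(Y')=\st_k(m_s(\pi(Y'\uh s)))$. This is computable from $Y'\uh s$. We show that it equals $\st_k(F(Y'))$ for almost all $s$. If $Y'$ stops, this follows from Claim~2. Otherwise $|\pi(Y'\uh s)|\geq k$ from some stage on. From then on $\xi_s(Y')$ is nondecreasing, since each step passes to a child or is a jump. It is therefore eventually constant, and its value is the right one because $m_s(\pi(Y'\uh s))=F(Y')\uh s$ whenever $Y'\uh s$ is a site.

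Choose $s_0$ such that $\xi_s(Y)=\st_k(F(Y))$ for all $s\geq s_0$. The required class is
\[
\P'=\{Y'\in\P\colon \xi_s(Y')=\st_k(F(Y))\text{ for all }s\geq s_0\}.
\]
It is $\Pi^0_1$ because $\st_k(F(Y))$ is a fixed finite string.\claimqed

\claim{5} Let $z\in F(\P)$, and let $(z_i)$ be a sequence in $\Q\setminus\{z\}$ converging to $z$. After passing to a subsequence, there are $Y_i\to Y$ in $\P$ with $Y_i\neq Y$ and $F(Y)=z$ such that one of the following holds:
\begin{itemize}
\item[($C_1$)] $z_i=F(Y_i)$ for all $i$;
\item[($C_2$)] each $z_i$ lies in a final graft for a request $(q_i,\xi_i)$, carried by a site $p_i$ at which $Y_i$ stops, and $|q_i|\to\infty$.
\end{itemize}

\claimproof If infinitely many $z_i$ lie in $F(\P)$, then compactness and the continuity of $F$ give ($C_1$). Otherwise we may assume that they all lie in final grafts. Each final graft is closed and omits $z$, so it contains only finitely many $z_i$. Hence $|q_i|\to\infty$, and $|p_i|\to\infty$ because $q_i\preceq p_i$. Choose $Y_i$ stopping at $p_i$, and pass to a subsequence along which the $Y_i$ converge to some $Y$ and differ from it. Both $z_i$ and $F(Y_i)$ extend $b(p_i)$, which has length $|p_i|$. Thus $F(Y)=z$.\claimqed

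We can now verify the four assertions of the theorem.

\claim{6} Assertion (i) holds.

\claimproof Let $\R=\Q\setminus\U_j$ contain $Z$. Put $k=j+1$ and $\xi=\st_k(Z)$. Let $q\prec X$ be any site so long that $|q|\geq k$, $\st_k(b(q))=\xi$, and $\hgt(\J_q)>\beta$.

Take $\P'$ from Claim~4 for $X$ and $k$. By Claim~1, some member of $\P'\cap\cyl{q}$ stops. Hence there is a permanent $p\succeq q$ with $\st_k(w_p)=\xi$, and by Claim~2 the least such $p$ carries a final graft for $(q,\xi)$. Each point $z$ of this graft satisfies $\st_k(z)\leq\xi$ by~\eqref{eq-state}, and $\st_k(z)\geq\xi$ because it extends $b(q)$. So $\st_k(z)=\xi$, and in particular $z\notin\U_j$.

The whole graft thus lies in $\R$. It is a copy of $\J_q$, so $D^\beta(\R)$ has a point other than $Z$ above $b(q)$. As $q$ was arbitrarily long, $Z\in D^{\beta+1}(\R)$. Every $\Pi^0_1$ class containing $Z$ includes a class $\R$ of this form, so $\rk(Z)>\beta$.\claimqed

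\claim{7} Assertion (ii) holds.

\claimproof For $z$ in a final graft, let $G(z)$ be its rank in that graft. For $z\in F(\P)$, let $G(z)$ be the maximum of $g$ on $F^{-1}(z)$. The maximum exists because this set is compact and each of its points is a local maximum of $g$.

The hypothesis of Lemma~\ref{lem-bound} clearly holds at the points of final grafts. If it fails at $z\in F(\P)$, there are $z_i\to z$ with $z_i\neq z$ and $G(z_i)\geq G(z)$. Apply Claim~5. In case ($C_1$) we may choose the $Y_i$ with $g(Y_i)=G(z_i)$, and then $G(z_i)<g(Y)\leq G(z)$ for large $i$. In case ($C_2$) we have $q_i\prec Y_i$, so $q_i$ extends any given prefix of $Y$ for large $i$. Then $G(z_i)<\hgt(\J_{q_i})\leq g(Y)\leq G(z)$. Both cases are contradictory, and so $\rk_\Q(Z)\leq G(Z)=g(X)$.\claimqed

\claim{8} Assertions (iii) and (iv) hold.

\claimproof For (iii) it suffices to show that each $\st_k$ is locally constant on $\Q$. On the final grafts this follows from the thinness of the $\J_q$. Suppose that $z\in F(\P)$ has $k$-state $\xi$ and is the limit of points $z_i$ with other $k$-states. As the $\U_j$ are open, $\st_k(z_i)>\xi$ for large $i$. Apply Claim~5. Since $\P$ is thin, the class given by Claim~4 for $Y$ and $k$ is a neighborhood of $Y$ in $\P$. Hence $\st_k(F(Y_i))=\xi$ for large $i$. This contradicts ($C_1$) directly, and it contradicts ($C_2$) by~\eqref{eq-state}.

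For (iv), let $z\in F(\P)$ be nonisolated in $\Q$. By Claim~5, $z=F(Y)$ for some $Y\in D(\P)$, and so $z=Z$. All other nonisolated points lie in final grafts.\claimqed

This finishes the proof of Theorem~\ref{thm-graft}.
\end{proof}

\subsection{The case $\gamma=\alpha+1$}

To add one to the rank, we graft the class onto itself.

\begin{theorem}\label{thm-succ}
If $X$ has hyperimmune degree and rank $\alpha$, then some $Z\equiv_{\mathrm{T}}X$ has rank $\alpha+1$. If $X$ lies in a thin class, then $Z$ can be found in a countable thin class.
\end{theorem}

\begin{proof}
Take $\P$ from Lemma~\ref{lem-top}, thin if possible, and apply Theorem~\ref{thm-graft} with $\J_\sigma=\P\cap\cyl{\sigma}$. For $\sigma\prec X$ we have $\hgt(\J_\sigma)=\alpha+1$, so $\rk(Z)>\alpha$.

Each $Y\in\P$ has a prefix above which all other members of $\P$ have smaller rank in $\P$. Hence $g(Y)=\rk_\P(Y)+1$ is a majorant, and $\rk(Z)\leq\alpha+1$. If $\P$ is thin, then so are the $\J_\sigma$, and therefore so is $\Q$.
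\end{proof}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-thin}}\label{sec-proof}

For a limit ordinal $\gamma$, the obvious attempt is to graft classes whose heights approach $\gamma$ as $|\sigma|$ grows. But this can give rank $\gamma$ to the other points of $\P$ as well, and they then push the rank of $Z$ beyond $\gamma$. We need the $\J_\sigma$ to be tall along $X$, while near any other $Y\in\P$ their heights exceed $\rk_\P(Y)$ by at most a finite amount. This must be achieved uniformly in $\sigma$, although $X$ may be far from computable.

\subsection{Classes whose height depends on a list of sentences}

A \emph{sentence} is built from the constants $\top$ and $\bot$ by finite conjunctions and disjunctions, and by conjunctions and disjunctions of computable infinite sequences of sentences. Sentences are given by codes in the usual way~\cite{AK}. The constants have \emph{level} $0$. The level of a finite combination is the maximum of the levels of its parts. The level of an infinite combination is the least ordinal greater than the levels of all its parts. We can effectively recognize and evaluate the sentences of level $0$.

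Let $\theta[n]$ result from $\theta$ by truncating each outermost infinite conjunction or disjunction to its first $n+1$ terms. There are finitely many such outermost connectives. So $\theta[n]$ has the same truth value as $\theta$ for almost all $n$, and it has smaller level than $\theta$ unless that level is $0$.

The next lemma is a coarse version of a construction of Westrick~\cite{Wes}, from which we take the idea of carrying a growing list of statements through a transfinite recursion.

\begin{lemma}\label{lem-list}
From a notation for $\kappa$ and a finite set $L$ of sentences we can compute an index for a $\Pi^0_1$ class $\A(\kappa,L)$ whose height is
\begin{itemize}
\item[(i)] at most $\kappa+1$;
\item[(ii)] exactly $\kappa+1$ if all sentences in $L$ are true; and
\item[(iii)] at most $\beta+1$ if $L$ contains a false sentence of level $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
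If $L$ contains a false sentence of level $0$, let $\A(\kappa,L)=\emptyset$. Otherwise let $\A(0,L)=\{0^\omega\}$, and for $\kappa>0$ let
\[
\A(\kappa,L)=\{0^\omega\}\cup\bigcup_{n\in\omega}\{0^n1V\colon V\in\A_n\},
\quad\text{where }\A_n=\A\bigl(\kappa_n,\,L\cup\{\theta[n]\colon\theta\in L\}\bigr).
\]
Whether a string has an extension in $\A(\kappa,L)$ can be decided uniformly, by recursion on the length of the string.

We prove (i)--(iii) by induction on $\kappa$. They are clear if $\kappa=0$ or if $L$ contains a false sentence of level $0$, so assume otherwise. Each $\A_n$ has height at most $\kappa_n+1\leq\kappa$. Thus the $\kappa$-th derivative of $\A(\kappa,L)$ is contained in $\{0^\omega\}$, which gives (i). If all sentences in $L$ are true, then $\hgt(\A_n)=\kappa_n+1$ for almost all $n$. So $0^\omega$ lies in the $\kappa$-th derivative, which gives (ii).

For (iii), let $\theta\in L$ be false of level $\beta>0$. Every $\A_n$ has height at most $\beta+1$, since $\theta$ remains on its list. Almost every $\A_n$ has height at most $\beta$, since $\theta[n]$ is false and has smaller level. The $\beta$-th derivative of $\A(\kappa,L)$ is therefore finite.
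\end{proof}

For $\lambda$ zero or a limit and $m\in\omega$, put $h(\lambda+m)=\lambda+2m+1$. Then $h$ is strictly increasing and $h(\beta)<\beta+\omega$.

\begin{lemma}\label{lem-sentences}
Let $\P$ be a $\Pi^0_1$ class. From $\sigma$ and a notation for $\beta$ we can compute a sentence $\theta_{\beta,\sigma}$ of level at most $h(\beta)$ that is true if and only if $D^\beta(\P)\cap\cyl{\sigma}\neq\emptyset$.
\end{lemma}

\begin{proof}
We use effective transfinite recursion. Let $\theta_{0,\sigma}$ be the conjunction, over $n\geq|\sigma|$, of the truth values of ``$\sigma$ has an extension of length $n$'' in a computable tree for $\P$. For successors and for limits $\lambda$, let
\[
\theta_{\beta+1,\sigma}=\bigwedge_n\ \bigvee_{\tau\succeq\sigma,\ |\tau|\geq n}(\theta_{\beta,\tau0}\wedge\theta_{\beta,\tau1}),
\qquad
\theta_{\lambda,\sigma}=\bigwedge_n\theta_{\lambda_n,\sigma}.
\]
The first sentence says that $D^\beta(\P)\cap\cyl{\sigma}$ is infinite. All three cases are correct by compactness, and the bound on the levels follows by induction.
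\end{proof}

\subsection{Thin classes with a given derivative}

The following lemma supplies both thin grafts and hyperimmune-free examples. It is a uniform combination of results on countable thin classes~\cite{CDJS} and on completely ranked degrees~\cite{Dow}. We give a proof because we need this exact form.

\begin{lemma}\label{lem-star}
From an index for a $\Pi^0_1$ class $\C$ we can compute an index for a thin class $\C^*$ such that $D(\C^*)$ is homeomorphic to $\C$ and every member of $\C^*$ has hyperimmune-free degree.
\end{lemma}

\begin{proof}
Let $T$ be a computable tree for $\C$, and let $(\Psi_e)_{e\in\omega}$ list the Turing functionals. We maintain a finite set of pairwise incomparable \emph{leaves}, starting with $\varepsilon$. Leaves are only deleted or replaced by extensions, and $\C^*$ consists of the sequences that extend a leaf at every stage.

The leaves are changed by \emph{workers}. Each worker has a name $a\in\str$ and a root, and acts only above its root. Initially there is one worker, with name and root $\varepsilon$. A worker named $a$ \emph{forks} a leaf $\tau$ by replacing it with $\tau00$, $\tau01$, and $\tau1$, and creating workers named $a0$ and $a1$ with roots $\tau00$ and $\tau01$. At each stage we visit the initial worker and then append $0$ to every leaf.

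A worker whose name is not in $T$ does nothing. Consider one named $a\in T$, and let $e=|a|$. At its first visit it forks the single leaf above its root, creating its \emph{main fork}, and sets a counter $n$ to $0$. At later visits it acts as follows.
\begin{itemize}
\item[--] Suppose that it has no trial in progress. If $\Psi_e^\tau(n){\downarrow}$ for all leaves $\tau$ above its root, it increases $n$ by one and visits the two workers of its main fork. Otherwise it starts a \emph{trial} by forking such a leaf $\tau$ with $\Psi_e^\tau(n){\uparrow}$.
\item[--] Suppose that it has a trial at $\tau$ in progress. If $\Psi_e^{\tau'}(n){\downarrow}$ for some leaf $\tau'\succeq\tau$, it ends the trial, deleting all other leaves above $\tau$ and all workers created within the trial. Otherwise it visits the two workers of the trial fork.
\end{itemize}
The main fork is not visited during a trial, and the net effect of a trial that ends is to lengthen one leaf. So from the creation of a worker to its first visit, and from one visit to the next, the leaves above its root are merely lengthened.

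Call a worker \emph{true} if it is visited infinitely often. For a true worker with name $a\in T$ and root $\rho_a$, and $e=|a|$, there are two cases.

\smallskip

\noindent{\em Case 1:} All its trials end. Each of them reduces the number of leaves above $\rho_a$ on which $\Psi_e(n)$ diverges, so the counter tends to infinity. The two workers of the main fork are true, and $\Psi_e$ is total on $\C^*\cap\cyl{\rho_a}$.

\smallskip

\noindent{\em Case 2:} A trial at some $\tau$ lasts forever. Its two workers are true, and for the final value of $n$ we have $\Psi_e^V(n){\uparrow}$ for all $V\in\C^*\cap\cyl{\tau}$.

\smallskip

In either case let $\rho_{a0}$ and $\rho_{a1}$ be the roots of the two true workers just found. They are incomparable extensions of $\rho_a$. The part of $\C^*\cap\cyl{\rho_a}$ outside $\cyl{\rho_{a0}}\cup\cyl{\rho_{a1}}$ is finite and nonempty, since that region contains the same positive number of leaves whenever these two workers are visited. Above the root of a true worker whose name is not in $T$, the class $\C^*$ has a single point.

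Starting from the initial worker, it follows that the points $\bigcup_n\rho_{Y\uh n}$ for $Y\in\C$ are nonisolated members of $\C^*$, and that every other member lies in a finite relatively clopen set. Hence $D(\C^*)$ is homeomorphic to $\C$.

The two cases also show that, for each $e$, every $V\in\C^*$ has a relatively clopen neighborhood on which $\Psi_e$ is everywhere total or nowhere total. If $\Psi_e^V$ is total, compactness of this neighborhood gives a computable bound for it. So $V$ has hyperimmune-free degree. Finally, any $\Sigma^0_1$ class is the set of oracles on which some $\Psi_e$ is total, so it meets $\C^*$ in a relatively clopen set. Thus $\C^*$ is thin.
\end{proof}

For countable $\C$ we have $\hgt(\C^*)=1+\hgt(\C)$, which lies between $\hgt(\C)$ and $\hgt(\C)+1$.

\subsection{The case of a limit ordinal $\gamma$}

\begin{theorem}\label{thm-limit}
If $X$ has hyperimmune degree and rank $\alpha$, and $\gamma>\alpha$ is a computable limit ordinal, then some $Z\equiv_{\mathrm{T}}X$ has rank $\gamma$. If $X$ lies in a thin class, then $Z$ can be found in a countable thin class.
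\end{theorem}

\begin{proof}
Take $\P$ from Lemma~\ref{lem-top}, thin if possible. Let $\beta(0),\beta(1),\dotsc$ be a computable list of notations for the ordinals at most $\alpha$. Apply Theorem~\ref{thm-graft} with
\[
L_\sigma=\{\theta_{\beta(i),\sigma}\colon i\leq|\sigma|\}
\quad\text{and}\quad
\J_\sigma=\A(\gamma_{|\sigma|},L_\sigma)^*.
\]
The $\J_\sigma$ are countable and thin, so $\Q$ is thin if $\P$ is.

If $\sigma\prec X$, then all sentences in $L_\sigma$ are true, and so $\hgt(\J_\sigma)>\gamma_{|\sigma|}$. By Theorem~\ref{thm-graft}(i), $\rk(Z)\geq\gamma$. For the reverse inequality it suffices to show that
\[
g(Y)=\begin{cases}
\gamma&\text{if }Y=X,\\
h(\rk_\P(Y)+1)+2&\text{if }Y\in\P\setminus\{X\}
\end{cases}
\]
is a majorant. At $X$ the empty prefix works, since $g(Y)<\alpha+\omega\leq\gamma$ for $Y\neq X$, and $\hgt(\J_\tau)\leq\gamma_{|\tau|}+2<\gamma$ for all $\tau$.

Let $Y\neq X$ and $\delta=\rk_\P(Y)$. Then $\delta<\alpha$, so $\delta+1=\beta(i)$ for some $i$. Choose $\sigma\prec Y$ of length at least $i$ such that all other members of $\P\cap\cyl{\sigma}$ have rank less than $\delta$ in $\P$. They have smaller $g$-values than $Y$, as $h$ is strictly increasing. For $\tau\succeq\sigma$, the sentence $\theta_{\delta+1,\tau}$ is false and belongs to $L_\tau$. Lemmas~\ref{lem-list}(iii) and~\ref{lem-sentences} now give $\hgt(\J_\tau)\leq h(\delta+1)+2=g(Y)$.
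\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-thin}]
Theorem~\ref{thm-main}(ii) and Theorem~\ref{thm-thin} follow by induction on $\gamma\geq\alpha$. We use Lemma~\ref{lem-top} for $\gamma=\alpha$, Theorem~\ref{thm-succ} at successors, and Theorem~\ref{thm-limit} at limits. Theorem~\ref{thm-main}(i) follows from Lemma~\ref{lem-tt}, since a hyperimmune-free degree is a single truth-table degree.

Now let $\alpha>0$ be computable, and write $\alpha=1+\delta$. The thin class $\A(\delta,\emptyset)^*$ has height $\alpha+1$. By Lemmas~\ref{lem-top} and~\ref{lem-star} it has a member of rank $\alpha$ and of hyperimmune-free degree, and that degree has spectrum $\{\alpha\}$. Next write $\alpha=\lambda+n$ with $\lambda$ zero or a limit. The degree $\mathbf{0}^{(\lambda+2n)}$ is hyperimmune, and by Theorem~\ref{thm-ccssw} the least element of its spectrum is $\alpha$.
\end{proof}

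\begin{corollary}\label{cor-examples}
Let $\mathbf{a}$ be a nonzero Turing degree.
\begin{itemize}
\item[(i)] If $\mathbf{0}^{(\lambda+2n+1)}\leq\mathbf{a}\leq\mathbf{0}^{(\lambda+2n+2)}$, where $\lambda$ is $0$ or a computable limit ordinal, then $\Sp(\mathbf{a})=[\lambda+n+1,\ck)$.
\item[(ii)] If $\mathbf{a}$ is $\Delta^0_2$, then for each computable $\gamma>0$ it contains a sequence of rank $\gamma$ that lies in a countable rank-faithful $\Pi^0_1$ class.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Every such degree contains a sequence of rank $\lambda+n+1$, by Cenzer and Remmel~\cite{CR}. It contains none of smaller rank, by Theorem~\ref{thm-ccssw}. Now apply Theorem~\ref{thm-main}.

(ii) By~\cite{CS} there are $X\in\mathbf{a}$ and a $\Pi^0_1$ class $\P$ with $D(\P)=\{X\}$. This settles $\gamma=1$. If $\gamma=1+\delta+1$, let $\J_\sigma=\A(\delta,\emptyset)^*$, and if $\gamma$ is a limit, let $\J_\sigma=\A(\gamma_{|\sigma|},\emptyset)^*$. Theorem~\ref{thm-graft}(i) gives $\rk(Z)\geq\gamma$. By Theorem~\ref{thm-graft}(iv) and Lemmas~\ref{lem-tt} and~\ref{lem-top}, every other $z\in\Q$ satisfies $\rk(z)=\rk_\Q(z)<\gamma$. Hence $\rk(Z)=\rk_\Q(Z)=\gamma$.
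\end{proof}

\section{Thin classes and randomness}\label{sec-random}

\subsection{The completeness criterion}

We prove Theorem~\ref{thm-dnc} under the weaker assumption that $X$ is generic in some $\Pi^0_1$ class $\P$. For $\P=\cs$, Demuth and Ku\v{c}era~\cite{DK} showed that $X$ computes no DNC function: above each string, one diagonalizes against the first convergent computation. In a general class that computation may lie on a dead end, so we must be allowed to change our choice.

\begin{proof}[Proof of Theorem~\ref{thm-dnc}]
Let $X$ be generic in $\P$, let $T$ be a computable tree for $\P$, and let $\Psi^X$ be total. For a string $\rho$ and $e,s\in\omega$, let $c_s(\rho,e)$ be the least $\tau\succeq\rho$ such that $\Psi^\tau(e){\downarrow}$ and $\tau$ has an extension of length $s$ in $T$, if there is one. Let $c(\rho,e)$ be the least $\tau\succeq\rho$ such that $\Psi^\tau(e){\downarrow}$ and $\P\cap\cyl{\tau}\neq\emptyset$. The function $c$ is partial $\emptyset'$-computable. Two facts follow from the definitions.
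\begin{itemize}
\item[(A)] If $\rho\prec X$, then $c(\rho,e)$ exists and equals $c_s(\rho,e)$ for almost all $s$.
\item[(B)] If $c_t(\rho,e)\prec X$, then $c_s(\rho,e)=c_t(\rho,e)=c(\rho,e)$ for all $s\geq t$.
\end{itemize}
For (B), note that each smaller candidate has length at most $t$ and has no extension of length $t$ in $T$.

Let $\rho\mapsto e_\rho$ be any computable map. By (A), the $\Sigma^0_1$ class $\bigcup_{\rho,t}\cyl{c_t(\rho,e_\rho)}$ meets $\P\cap\cyl{\rho}$ for every $\rho\prec X$. By genericity it contains $X$. That is,
\begin{equation}\label{eq-meet}
c_t(\rho,e_\rho)\prec X\quad\text{for some $\rho$ and $t$.}
\end{equation}

(i) Suppose that $\Psi^X$ is DNC. By the recursion theorem with parameters, there is a computable map $(n,\rho)\mapsto e_{n,\rho}$ such that, for $e=e_{n,\rho}$, the computation $\varphi_e(e)$ runs as follows. It waits for the stage $s$ at which $n$ enters $\emptyset'$, and then outputs $\Psi^{c_s(\rho,e)}(e)$ if $c_s(\rho,e)$ exists. Consider the uniformly $\Sigma^0_1$ classes
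\[
\mathcal{V}_n=\bigcup\{\cyl{c_t(\rho,e_{n,\rho})}\colon \rho\in\str,\ t\in\omega,\ n\notin\emptyset'_t\}.
\]
If $n\notin\emptyset'$, then $X\in\mathcal{V}_n$ by~\eqref{eq-meet}. Suppose that $n$ enters $\emptyset'$ at stage $s$ and that $X\in\mathcal{V}_n$. Then $c_t(\rho,e)\prec X$ for some $\rho$ and $t<s$, where $e=e_{n,\rho}$. By (B), $c_s(\rho,e)\prec X$, and so $\Psi^X(e)=\varphi_e(e)$, a contradiction. Thus $n\notin\emptyset'$ if and only if $X\in\mathcal{V}_n$. The complement of $\emptyset'$ is therefore c.e.\ in $X$, and $X\geq_{\mathrm{T}}\emptyset'$.

(ii) By the relativized recursion theorem, there is a computable map $\rho\mapsto e_\rho$ such that $\varphi^{\emptyset'}_{e_\rho}(e_\rho)=\Psi^{c(\rho,e_\rho)}(e_\rho)$ whenever $c(\rho,e_\rho)$ exists. By \eqref{eq-meet} and (B), we have $c(\rho,e_\rho)\prec X$ for some $\rho$. So $\Psi^X$ is not DNC relative to $\emptyset'$.
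\end{proof}

Every Martin-L\"of random sequence and every completion of Peano arithmetic computes a DNC function, and every $2$-random sequence computes a function that is DNC relative to $\emptyset'$; see~\cite{DH}. This gives the following.

\begin{corollary}\label{cor-null}
A member of a thin class that computes a Martin-L\"of random sequence, or has PA degree, computes $\emptyset'$. No member of a thin class computes a $2$-random sequence. In particular, the sequences computable from members of thin classes form a null set.
\end{corollary}

By contrast, Downey, Greenberg, and Miller~\cite{DGM} built a perfect thin class such that almost every sequence computes one of its members.

\subsection{The $\Delta^0_2$ degrees}

Below $\mathbf{0}'$, one generic point is enough to produce all ranks in thin classes.

\begin{theorem}\label{thm-delta2}
For a nonzero $\Delta^0_2$ degree $\mathbf{a}$, the following are equivalent.
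\begin{itemize}
\item[(i)] Some $A\in\mathbf{a}$ is generic in some $\Pi^0_1$ class.
\item[(ii)] Some $A\in\mathbf{a}$ lies in a thin class.
\item[(iii)] For each computable $\gamma>0$, some $A\in\mathbf{a}$ of rank $\gamma$ lies in a countable thin class.
\end{itemize}
\end{theorem}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs proof. Since $\mathbf{a}$ is hyperimmune, by Theorem~\ref{thm-thin} it suffices to treat $\gamma=1$. Let $A$ be generic in $\P$, with computable approximation $(A_s)_{s\in\omega}$.

We use the total functional $\Phi_A$ of~\cite{HP}. On input $Y$ it sets $s_0=0$, searches successively for the least $s_n>s_{n-1}$ with $Y\uh n=A_{s_n}\uh n$, and outputs $1^{s_1}01^{s_2}0\cdots$. If some search never ends, the output ends in $1^\omega$. All searches end if and only if $Y=A$. So $B=\Phi_A(A)$ has no other preimage, and clearly $B\equiv_{\mathrm{T}}A$. The first $n-1$ blocks of an output determine $Y\uh(n-1)$, which leaves at most two possible values for $s_n$. Hence every output other than $B$ is isolated in the range of $\Phi_A$.

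As $B$ is noncomputable, it is the unique nonisolated point of the $\Pi^0_1$ class $\Phi_A(\P)$, and $\rk(B)=1$. To see that this class is thin, it remains to check that $B$ is generic in it. Let $\R$ be a $\Pi^0_1$ class containing $B$. Then $\Phi_A^{-1}(\R)$ includes $\P\cap\cyl{\sigma}$ for some $\sigma\prec A$. The compact set $\Phi_A(\P\setminus\cyl{\sigma})$ omits $B$, so $\R$ includes a neighborhood of $B$ in $\Phi_A(\P)$.
\end{proof}

Stephan, Wu, and Yuan~\cite{SWY} proved that every $1$-generic degree below $\mathbf{0}'$ contains a member of a thin class. Taking $\P=\cs$ above shows that it contains such members of every nonzero computable rank. For random degrees the picture is quite different.

\begin{corollary}
Let $\mathbf{r}$ be a $\Delta^0_2$ random degree. If $\mathbf{r}=\mathbf{0}'$, then $\mathbf{r}$ contains members of countable thin classes of every nonzero computable rank. Otherwise $\mathbf{r}$ contains no member of a thin class.
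\end{corollary}

\begin{proof}
The degree $\mathbf{0}'$ contains a member of a thin class~\cite{CDJS}, so Theorem~\ref{thm-delta2} applies to it. The second statement follows from Corollary~\ref{cor-null}.
\end{proof}

\section{Future work}

Theorems~\ref{thm-main} and~\ref{thm-thin} reduce the ranks in a degree to two ordinals: the least rank of any member, and the least rank of a member of a thin class. When both exist, they agree for hyperimmune-free degrees by Lemma~\ref{lem-tt}, and for $\Delta^0_2$ degrees by Theorem~\ref{thm-delta2}.

\begin{question}
If a degree contains a ranked sequence and also a member of a thin class, is its least rank attained in a thin class?
\end{question}

A random degree that contains a member of a thin class lies above $\mathbf{0}'$, and it computes no function that is DNC relative to $\emptyset'$. We do not have an exact description of these degrees.

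\begin{question}
Which degrees above $\mathbf{0}'$ contain members of thin classes?
\end{question}

\end{document}
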